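\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bal}{{\sf bal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of high-temperature color symmetry\\ in the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kim's theorem that the Potts spin glass with $\kappa\ge3$ colors is color symmetric at high temperature, in the full range of that theorem. Both bounds on the free energy come from one entropy inequality, which we prove by induction on the number of colors. The disorder is handled by Jensen's inequality and Gaussian integration by parts, through the replica coupling of Guerra and Toninelli.
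\end{abstract}

\section{Introduction and main results}

Fix $\kappa\ge3$. A configuration of the Potts spin glass on $N$ sites is a coloring $\sigma\in\Sigma_N=[\kappa]^N$, and its energy is
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j\in[N]}g_{ij}\1\{\sigma_i=\sigma_j\},
\]
with independent standard Gaussian couplings $g_{ij}$. When $\kappa$ divides $N$, let $\Sigma_N^\bal$ consist of the balanced colorings, those that use each color $N/\kappa$ times. The free energy and the balanced free energy at inverse temperature $\beta\ge0$ are
\[
F_{N,\beta}=\frac1N\e\log\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)}
\quad\text{and}\quad
F^\bal_{N,\beta}=\frac1N\e\log\sum_{\sigma\in\Sigma^\bal_N}e^{\beta H_N(\sigma)}.
\]
Limits of $F^\bal_{N,\beta}$ are taken along multiples of $\kappa$. \emph{Color symmetry} at $\beta$ means that the two free energies have the same limit.

Parisi formulas for these limits were obtained by Panchenko \cite{Pan18} and by Bates--Sohn \cite{BS24}. Mourrat \cite{Mou25} proved that the limits differ at some temperatures if $\kappa\ge58$, and Kim \cite{Kim26} proved that they agree at high temperature for every $\kappa\ge3$. To state Kim's result, put
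\begin{equation}\label{eq:constants}
c_2=1,\qquad c_k=\frac{(k-1)\log(k-1)}{k-2}\quad(k\ge3),\qquad
\beta_\kappa=\sqrt{\kappa c_\kappa\min\Bigl\{1,\frac2{\kappa-2}\Bigr\}}.
\end{equation}
This $\beta_\kappa$ is the threshold of \cite[(1.3)]{Kim26}.

\begin{theorem}[Kim]\label{thm:main}
Let $\kappa\ge3$ and $0\le\beta<\beta_\kappa$. Then
\[
\lim_{N\to\infty}F^\bal_{N,\beta}=\lim_{N\to\infty}F_{N,\beta}=f(\beta),
\quad\text{where}\quad f(\beta)=\log\kappa+\frac{\beta^2(\kappa-1)}{2\kappa^2}.
\]
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} from scratch, including the existence of the limits. The argument also gives explicit errors of order $N^{-1}\log N$ (Proposition~\ref{prop:bounds}) and covers $\beta=\beta_\kappa$ (Remark~\ref{rem:endpoint}).

\subsection{Proof sketch}

Relative entropy with respect to the uniform law on $[\kappa]$ is at least $c_\kappa$ times the squared Euclidean distance to that law. To see this, we split off the most likely color and induct. The inequality bounds one exponential sum over colorings (Lemma~\ref{lem:sum}), and we use that bound twice. Applied to all $N$ sites, it bounds $F_{N,\beta}$ from above. Applied within each color class of a balanced configuration, it controls two coupled replicas. The deficit $f(\beta)-F^\bal_{N,\beta}$ then obeys a linear differential inequality, which we integrate.

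\paragraph{Related work.}
The proof in \cite{Kim26} bounds a second moment ratio by a constant, using Stirling's formula, a local expansion of the entropy, a lattice point count, and the Ellis--Wang theorem on the Curie--Weiss--Potts model \cite{EW90}. It concludes with the Paley--Zygmund inequality and Gaussian concentration. None of these is needed here. Dey--Kang \cite{DK26} have since proved a much finer result in the same temperature range, a central limit theorem for the log-partition function, by means of a combinatorial central limit theorem and loop statistics.

Several of our ingredients are borrowed. The centering of the Hamiltonian is Kim's. Treating the color classes separately corresponds to the row decomposition in \cite[Appendix B]{Kim26}, an idea used earlier by Achlioptas--Naor \cite{AN05}. The differential inequality adapts the argument of Guerra--Toninelli \cite[Section 3]{GT02} for the Sherrington--Kirkpatrick model, which builds on Talagrand's coupling of replicas. The entropy inequality is a known statement: it follows from \cite[Theorem 2.1]{EW90}, and its constant appears in \cite{DK26} as an optimal sub-Gaussian constant. Our contribution is its short inductive proof and the direct route from it to Theorem~\ref{thm:main}.

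\section{Proof of Theorem~\ref{thm:main}}

Throughout, $T=\kappa c_\kappa$ and $v=(\kappa-1)/\kappa^2$, so that $f(\beta)=\log\kappa+\beta^2v/2$. Each of the two restrictions in \eqref{eq:constants} accounts for one bound.

\begin{proposition}\label{prop:bounds}
\textup{(a)} If $(\kappa-2)\beta^2\le2T$, then for every $N$,
\[
F_{N,\beta}\le f(\beta)+\kappa\,\frac{\log(N+1)}N.
\]
\textup{(b)} If $\beta^2<T$ and $\kappa$ divides $N$, then
\[
F^\bal_{N,\beta}\ge f(\beta)-\frac{\kappa^2T}{T-\beta^2}\,\frac{\log(N+1)}N.
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Both parts apply when $\beta<\beta_\kappa$. Since $F^\bal_{N,\beta}\le F_{N,\beta}$, they give both limits along multiples of $\kappa$.

For general $N\ge\kappa$, let $M=\kappa\lfloor N/\kappa\rfloor$. Keep only the colorings that are balanced on $[M]$ and equal to $1$ elsewhere. The logarithm of the resulting partition function is convex in the couplings. By Jensen's inequality, its expectation does not increase when we set $g_{ij}=0$ for $\max\{i,j\}>M$. Hence $NF_{N,\beta}\ge MF^\bal_{M,\beta\sqrt{M/N}}$, and (b) gives $\liminf_NF_{N,\beta}\ge f(\beta)$. Part (a) gives the matching upper bound.
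\end{proof}

\begin{remark}\label{rem:endpoint}
Both free energies are convex in $\beta$ with derivative zero at $\beta=0$, so they are nondecreasing. The asymptotic lower bounds therefore extend to $\beta=\beta_\kappa$ by continuity of $f$. Part (a) holds there too, and hence so does the theorem.
\end{remark}

We turn to Proposition~\ref{prop:bounds}. Let $u_k$ be the uniform probability vector on $[k]$, and let $\|\cdot\|$ be the Euclidean norm. For a probability vector $p$ on $[k]$, write $D_k(p)=\sum_ap_a\log(kp_a)$, with $0\log0=0$. The following inequality is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:entropy}
For every $k\ge2$ and every probability vector $p$ on $[k]$, we have $D_k(p)\ge c_k\|p-u_k\|^2$.
\end{lemma}

For a coloring $w\in[\kappa]^n$ of any length $n\ge1$, let $d(w)$ be its vector of color frequencies, and set
\[
A_{ij}(w)=\1\{w_i=w_j\}-\frac1\kappa,
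\qquad
Q(w)=\frac1n\sum_{i,j\in[n]}A_{ij}(w)=n\|d(w)-u_\kappa\|^2.
\]
Thus $Q\ge0$, and $Q$ vanishes on balanced colorings. The next lemma is the usual method of types.

\begin{lemma}\label{lem:sum}
For every $n\ge1$, we have $\sum_{w\in[\kappa]^n}e^{c_\kappa Q(w)}\le\kappa^n(n+1)^\kappa$.
\end{lemma}

\begin{proof}
If $d(w)=p$, then Lemma~\ref{lem:entropy} gives $e^{c_\kappa Q(w)}\le e^{nD_\kappa(p)}=\kappa^n\prod_{i\in[n]}p_{w_i}$. For fixed $p$, these products sum to $1$ over all of $[\kappa]^n$. So each value of $d(w)$ contributes at most $\kappa^n$, and there are at most $(n+1)^\kappa$ values.
\end{proof}

As in \cite{Kim26}, we replace $H_N$ by
\[
X(\sigma)=\frac1{\sqrt N}\sum_{i,j\in[N]}g_{ij}A_{ij}(\sigma),
\quad\text{with covariance}\quad
C(\sigma,\tau)=\frac1N\sum_{i,j\in[N]}A_{ij}(\sigma)A_{ij}(\tau).
\]
Neither free energy changes, because $H_N-X$ has mean zero and is the same for all $\sigma$. Checking the two possible values of $A_{ij}$ shows that $A_{ij}^2=v+(1-2/\kappa)A_{ij}$, and therefore
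\begin{equation}\label{eq:variance}
C(\sigma,\sigma)=Nv+\frac{\kappa-2}{\kappa}\,Q(\sigma).
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bounds}]
(a) The hypothesis says that $\beta^2(\kappa-2)/(2\kappa)\le c_\kappa$. By Jensen's inequality, \eqref{eq:variance} and Lemma~\ref{lem:sum},
\[
NF_{N,\beta}\le\log\sum_{\sigma\in\Sigma_N}e^{\beta^2C(\sigma,\sigma)/2}
\le\frac{N\beta^2v}2+\log\sum_{\sigma\in\Sigma_N}e^{c_\kappa Q(\sigma)}
\le Nf(\beta)+\kappa\log(N+1).
\]

(b) Write $L=\log(N+1)$. Let $\sigma,\tau\in\Sigma_N^\bal$, and let $\tau^a\in[\kappa]^{N/\kappa}$ be the restriction of $\tau$ to the color class $\{i:\sigma_i=a\}$. Since $\sum_{i,j}A_{ij}(\tau)=0$,
\[
C(\sigma,\tau)=\frac1N\sum_{i,j:\,\sigma_i=\sigma_j}A_{ij}(\tau)=\frac1\kappa\sum_{a\in[\kappa]}Q(\tau^a).
\]
For fixed $\sigma$, the restrictions $\tau^1,\dots,\tau^\kappa$ determine $\tau$. Letting them range freely and applying Lemma~\ref{lem:sum} to each, we get
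\begin{equation}\label{eq:pairs}
\sum_{\sigma,\tau\in\Sigma_N^\bal}e^{TC(\sigma,\tau)}
\le\kappa^N\Bigl(\sum_{w\in[\kappa]^{N/\kappa}}e^{c_\kappa Q(w)}\Bigr)^\kappa
\le\kappa^{2N}e^{\kappa^2L}.
\end{equation}

For $t\ge0$, define
\[
Z_t=\sum_{\sigma\in\Sigma_N^\bal}e^{\sqrt tX(\sigma)}
\quad\text{and}\quad
\Delta(t)=N\log\kappa+\frac{tNv}2-\e\log Z_t,
\]
so that $\Delta(\beta^2)=N(f(\beta)-F^\bal_{N,\beta})$. Among the at most $(N+1)^\kappa$ multinomial coefficients that sum to $\kappa^N$, the balanced one is the largest. Hence $\Delta(0)\le\kappa L$.

Let $\la\cdot\ra_t$ denote the average over independent $\sigma,\tau\in\Sigma_N^\bal$, each with law $e^{\sqrt tX}/Z_t$. By \eqref{eq:variance}, $C(\sigma,\sigma)=Nv$ on $\Sigma_N^\bal$. For $t>0$, Gaussian integration by parts gives $\e\la X(\sigma)\ra_t=\sqrt t\,\e\la C(\sigma,\sigma)-C(\sigma,\tau)\ra_t$, and so
\[
\Delta'(t)=\frac12\,\e\la C(\sigma,\tau)\ra_t.
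\]
Also, $\e e^{\sqrt t(X(\sigma)+X(\tau))}=e^{tNv+tC(\sigma,\tau)}$ for balanced $\sigma,\tau$. For $0<t<T$, we apply Jensen's inequality first to $\la\cdot\ra_t$ and then to $\e$, and use \eqref{eq:pairs}:
\begin{align*}
2(T-t)\Delta'(t)
&\le\e\log\bigl\la e^{(T-t)C(\sigma,\tau)}\bigr\ra_t\\
&=\e\log\sum_{\sigma,\tau\in\Sigma_N^\bal}e^{\sqrt t(X(\sigma)+X(\tau))+(T-t)C(\sigma,\tau)}-2\,\e\log Z_t\\
&\le tNv+\log\sum_{\sigma,\tau\in\Sigma_N^\bal}e^{TC(\sigma,\tau)}-2\,\e\log Z_t\\
&\le2\Delta(t)+\kappa^2L.
\end{align*}
In other words, the derivative of $(T-t)\Delta(t)$ is at most $\kappa^2L/2$ on $(0,T)$. Since $\Delta$ is continuous at $0$,
\[
(T-\beta^2)\Delta(\beta^2)\le T\kappa L+\frac{\beta^2\kappa^2L}2\le\kappa^2TL,
\]
which is (b).
\end{proof}

\appendix
\section{Deferred proof}\label{sec:deferred}

The first step below is Hoeffding's sharp bound for the binary relative entropy \cite[Theorem 1]{Hoe63}; see also \cite{OW05}. We reprove it by taking a tangent line in the squared variable, a device familiar from the logistic bound of Jaakkola--Jordan \cite{JJ00}.

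\begin{proof}[\bf Proof of Lemma~\ref{lem:entropy}]
\emph{Step 1: one color against the rest.} We claim that for $k\ge2$ and $s\in[0,1]$,
\begin{equation}\label{eq:binary}
b_k(s):=s\log(ks)+(1-s)\log\frac{k(1-s)}{k-1}\ \ge\ c_k\,\frac k{k-1}\Bigl(s-\frac1k\Bigr)^2.
\end{equation}
Write $h(s)=s\log s+(1-s)\log(1-s)$ as $\phi((2s-1)^2)$, where
\[
\phi(z)=-\log2+\sum_{m\ge1}\frac{z^m}{2m(2m-1)}
\]
is convex on $[0,1]$. Let $q=1/k$ and $\lambda=4\phi'((2q-1)^2)$, so that $h'(q)=\lambda(2q-1)$. As $\phi$ lies above its tangent line at $(2q-1)^2$,
\[
h(s)-h(q)\ge\frac\lambda4\bigl((2s-1)^2-(2q-1)^2\bigr)=h'(q)(s-q)+\lambda(s-q)^2.
\]
Since $b_k(s)=h(s)-h(q)-h'(q)(s-q)$, this says that $b_k(s)\ge\lambda(s-q)^2$. For $k\ge3$ we have $\lambda=h'(q)/(2q-1)=k\log(k-1)/(k-2)$, and for $k=2$ we have $\lambda=4\phi'(0)=2$. In both cases $\lambda=kc_k/(k-1)$, which proves \eqref{eq:binary}.

\emph{Step 2: induction on $k$.} For $k=2$ the lemma is \eqref{eq:binary}. Let $k\ge3$, and relabel the colors so that $s=p_1\ge1/k$. Write $p=(s,(1-s)p')$ with $p'$ a probability vector on $k-1$ colors, chosen arbitrarily if $s=1$. The chain rule for entropy and Pythagoras' theorem give
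\begin{align*}
D_k(p)&=b_k(s)+(1-s)D_{k-1}(p'),\\
\|p-u_k\|^2&=\frac k{k-1}\Bigl(s-\frac1k\Bigr)^2+(1-s)^2\|p'-u_{k-1}\|^2.
\end{align*}
Compare the first terms by \eqref{eq:binary} and the second terms by the induction hypothesis. It only remains to check that $(1-s)c_k\le c_{k-1}$. With $\ell=\log(k-1)$ we have $c_k/k=\ell/(2\sinh\ell)$, which decreases in $\ell$ from the value $c_2/2=1/2$ at $\ell=0$. Therefore
\[
(1-s)c_k\le(k-1)\frac{c_k}k\le c_{k-1}.\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0.5pt}

\bibitem{AN05}
D.~Achlioptas and A.~Naor.
The two possible values of the chromatic number of a random graph.
\emph{Ann. of Math.} 162 (2005), 1335--1351.

\bibitem{BS24}
E.~Bates and Y.~Sohn.
Parisi formula for balanced Potts spin glass.
\emph{Comm. Math. Phys.} 405 (2024).

\bibitem{DK26}
P.~S. Dey and T.~Kang.
Fluctuations in the Potts spin glass model at high temperature.
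arXiv:2610.19356 (2026).

\bibitem{EW90}
R.~S. Ellis and K.~Wang.
Limit theorems for the empirical vector of the Curie--Weiss--Potts model.
\emph{Stochastic Process. Appl.} 35 (1990), 59--79.

\bibitem{GT02}
F.~Guerra and F.~L. Toninelli.
Quadratic replica coupling in the Sherrington--Kirkpatrick mean field spin glass model.
\emph{J. Math. Phys.} 43 (2002), 3704--3716. arXiv:cond-mat/0201091.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JJ00}
T.~S. Jaakkola and M.~I. Jordan.
Bayesian parameter estimation via variational methods.
\emph{Stat. Comput.} 10 (2000), 25--37.

\bibitem{Kim26}
H.~Kim.
Color symmetry in the Potts spin glass at high temperature.
arXiv:2603.01435 (2026).

\bibitem{Mou25}
J.-C. Mourrat.
Color symmetry breaking in the Potts spin glass (2025).

\bibitem{OW05}
E.~Ordentlich and M.~J. Weinberger.
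A distribution dependent refinement of Pinsker's inequality.
\emph{IEEE Trans. Inform. Theory} 51 (2005), 1836--1840.

\bibitem{Pan18}
D.~Panchenko.
Free energy in the Potts spin glass.
\emph{Ann. Probab.} 46 (2018), 829--864.

\end{thebibliography}
}

\end{document}
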